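\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cg}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\cont}{\mathfrak c}
\newcommand{\rest}{\upharpoonright}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\otp}{\operatorname{otp}}

\title[Matrices of models and antichains in Kurepa trees]{Matrices of countable elementary submodels and antichains in Kurepa trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuzeljevic and Todorcevic state that the poset $\cp$ of finite matrices of countable elementary submodels of $H_\theta$ adds a Kurepa tree $T$, and that under CH the suborder $\cp_c$ of continuous matrices makes $T$ almost Souslin. We give a short proof of the first statement for all regular $\theta>2^{\aleph_0}$. The second statement is false: under GCH and for $\theta\ge\omega_3$, the tree $T$ has a stationary antichain. We do obtain an almost Souslin Kurepa tree by following either poset with a ccc poset of finite matrices of integers.
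\end{abstract}

\maketitle

\section{Introduction}

In this paper we return to the poset $\cp$ of finite matrices of countable elementary submodels of $H_\theta$, which originates in Todorcevic's work on side conditions \cite{pfa}, and to its continuous version $\cp_c$. Kuzeljevic and Todorcevic \cite{KT} define a tree $T$ from the generic matrix. Their main result has two parts: $T$ is a Kurepa tree \cite[Theorem 5.1]{KT}, and if CH holds, then $\cp_c$ forces that $T$ is almost Souslin \cite[Theorem 6.3]{KT}. The latter means that for every antichain $X\subseteq T$ the set $L(X)$ of levels meeting $X$ is nonstationary.

We simplify the proof of the first part (Theorem \ref{kurepa}). In \cite{KT} the levels of $T$ are counted by a density argument that closes conditions under isomorphisms. Here we write down a formula for the branches, from which the count is immediate. The proof in \cite{KT} produces $\omega_2^V$ branches, and so it tacitly uses CH, without which $\omega_2^V$ is collapsed. Ours gives a Kurepa tree whenever $\theta>2^{\aleph_0}$.

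We do not prove the second part, because it is false as stated. Theorem \ref{counter} shows that $T$ has a stationary antichain when, for instance, the ground model satisfies GCH and $\theta\ge\omega_3$. We prove two substitutes. The level set of an antichain of $T$ never contains a club (Corollary \ref{noclub}), and one further ccc forcing with finite conditions adds an almost Souslin Kurepa tree (Theorem \ref{repair}). Neither uses CH or continuity. No result of \cite{KT} is assumed; we need only the basic theory of proper forcing \cite[Chapter III]{proper}.

The amalgamation by copying in Section 3, the chain condition and the agreement property \eqref{agree} are adapted from \cite{KT}, where the method is traced to \cite{pfa}. Other finite-condition constructions of Kurepa trees are due to Krueger \cite{krueger} and, with matrices, to Miyamoto \cite{miy1}. The ccc poset of Section 6 is a variant of those with which Jensen and Velickovic add a Kurepa tree from $\square_{\omega_1}$ (see \cite{vel,RT}). It rests on a form of the $\Delta$-property of Baumgartner and Shelah \cite{BS}, known for the distance functions that come from walks and from morasses \cite{walks,morgan}. Golshani \cite{golshani} derives an almost Souslin Kurepa tree from a morass, and Miyamoto \cite{miy2} forces a morass with finite conditions. Thus the point of Section 6 is a direct proof over the posets of \cite{KT}, not a new consistency result.

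\section{Preliminaries}

Fix a regular $\theta\ge\omega_2$ and a well-ordering $<_\theta$ of $H_\theta$. A \emph{model} is a countable elementary submodel of $(H_\theta,\in,<_\theta)$. Models, $H_\theta$ and $\cont=2^{\aleph_0}$ always refer to the ground model $V$. The \emph{type} of a model $M$ is the transitive collapse $\overline M$ of this structure. If $M$ and $N$ have the same type, then $\varphi_{MN}:M\to N$ is the unique isomorphism. Since a model contains an enumeration of each of its countable elements, we have the following facts.
\begin{enumerate}
\item[(M1)] If $K\in M$ is a model, then $K\subseteq M$, $\overline K\in M$, and $\varphi_{MN}(K)=\varphi_{MN}[K]$ is a model of the same type as $K$.
\item[(M2)] $\varphi_{MN}$ is the identity on $M\cap H_{\omega_1}$, so $M\cap H_{\omega_1}=N\cap H_{\omega_1}$.
\end{enumerate}

Put $\kappa=\min(\theta,\cont^+)$. Under CH we have $\kappa=\omega_2$. For $\alpha<\kappa$ let $e_\alpha$ be the $<_\theta$-least injection of $\alpha$ into $P(\omega)$. If $\alpha\in M\cap\kappa$, then $\varphi_{MN}(e_\alpha)=e_{\varphi_{MN}(\alpha)}$ and
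\begin{equation}\label{trace}
M\cap\alpha=e_\alpha^{-1}[M\cap P(\omega)].
\end{equation}
The collapse of $M$ sends $\alpha$ to $\otp(M\cap\alpha)$. So if $M$ and $N$ have the same type, (M2) gives
\begin{equation}\label{agree}
M\cap\alpha=N\cap\alpha\quad\text{and}\quad\varphi_{MN}(\alpha)=\alpha\qquad\text{for all }\alpha\in M\cap N\cap\kappa.
\end{equation}

A \emph{continuous chain} is a sequence of models with $M_\xi\in M_{\xi+1}$ and with unions taken at limit stages. One of countable length can always be prolonged to length $\omega_1$. The following are the posets of \cite{KT}, with conditions written as sets of pairs.

\begin{definition}
$\cp$ consists of the finite sets $p$ of pairs $(\xi,M)$, with $\xi<\omega_1$ and $M$ a model, whose \emph{rows} $p(\xi)=\{M:(\xi,M)\in p\}$ satisfy:
\begin{enumerate}
\item all models in one row have the same type;
\item if $\xi<\eta$ are in $\supp(p)=\{\xi:p(\xi)\ne\emptyset\}$, then each model in $p(\xi)$ is an element of a model in $p(\eta)$.
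\end{enumerate}
The order is reverse inclusion. The suborder $\cp_c$ consists of those $p$ that have a \emph{witness}, that is, a continuous chain $\langle M_\xi:\xi<\omega_1\rangle$ with $M_\xi\in p(\xi)$ for all $\xi\in\supp(p)$.
\end{definition}

Throughout, $\PP$ is either $\cp$ or $\cp_c$, and $\cg$ is $\PP$-generic over $V$. Let $G(\xi)=\bigcup_{p\in\cg}p(\xi)$ and $I=\{\xi:G(\xi)\neq\emptyset\}$. For $\xi\in I$, the models $M\in G(\xi)$ have a common type $g(\xi)$ and a common set of reals $R_\xi=M\cap P(\omega)$. For $\xi\notin I$ put $R_\xi=\emptyset$. Clause (2), (M1) and (M2) give:
\begin{enumerate}
\item[(M3)] If $\xi<\eta$ are in $I$, then each model in $G(\xi)$ belongs to some model in $G(\eta)$, while $g(\xi)$ and $R_\xi$ belong to every model in $G(\eta)$.
\end{enumerate}

\section{Properness}

Fix a large regular $\lambda$. Call a countable $N^*\prec H_\lambda$ \emph{suitable} if it contains $\PP$ and $(H_\theta,<_\theta)$. For such $N^*$ we always write $N=N^*\cap H_\theta$ and $\nu=N^*\cap\omega_1$.

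\begin{lemma}\label{generic}
Let $N^*$ be suitable.
\begin{enumerate}
\item[(a)] If $p\in\PP\cap N^*$, then $p\cup\{(\nu,N)\}\in\PP$.
\item[(b)] Every $q\in\PP$ with $N\in q(\nu)$ is $(N^*,\PP)$-generic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the witness, when $\PP=\cp_c$, needs an argument. Let $N=\{x_n:n<\omega\}$, and let $\xi_0<\xi_1<\cdots$ be cofinal in $\nu$ with $\supp(p)\subseteq\xi_0$. By elementarity choose continuous chains $c_n\in N^*$ of length $\xi_n+1$ such that $c_0$ is an initial segment of a witness for $p$, and $c_{n+1}$ extends $c_n$ and has $x_n$ in its last model. The models on these chains have union $N$. Put $N$ in place $\nu$ and prolong the resulting chain.

(b) Extensions of $q$ satisfy the same hypothesis, so it suffices, given a dense $D\in N^*$, to find $r\in D\cap N^*$ compatible with $q$. A \emph{thread} is an $\in$-increasing choice of one model from each nonempty row of $q$, from some row up to and including row $\nu$. Every model in a row of $q$ below $\nu$ starts a thread. For each thread, with last model $M$ say, move its part below $\nu$ into $N$ by $\varphi_{MN}$. By (M1), the union $q_0$ of these copies is in $\cp\cap N$. If $\langle M_\xi\rangle$ is a witness for $q$, then $\langle\varphi_{M_\nu N}(M_\xi):\xi<\nu\rangle$ prolongs to a witness for $q_0$. So $q_0\in\PP$. Take $r\le q_0$ in $D\cap N^*$ and let
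\[
q'=q\cup\bigcup_{M\in q(\nu)}\varphi_{NM}(r).
\]
Then $q'\supseteq q\cup r$. The part below $\nu$ of a thread ending in $M$ is included in $\varphi_{NM}(r)$. Hence below $\nu$ the set $q'$ is just a union of copies of $r$, each lying inside a model of $q(\nu)$, and from $\nu$ on it equals $q$. Thus $q'\in\cp$. If $\PP=\cp_c$, use (a) to get a witness for $r\cup\{(\nu,N)\}$. Move its first $\nu$ terms by $\varphi_{NM_\nu}$ and continue with $\langle M_\xi:\xi\ge\nu\rangle$. This is a witness for $q'$.
\end{proof}

\begin{corollary}\label{basic}
$\PP$ is proper and has the $\cont^+$-chain condition. For every $x\in H_\lambda^V$ there is a suitable $N^*\ni x$ with $N\in G(\nu)$. For such $N^*$, the set $N^*[\cg]$ is an elementary submodel of $H_\lambda^{V[\cg]}$ with the same ordinals as $N^*$.
\end{corollary}

\begin{proof}
There are at most $\cont$ types. If $p$ and $q$ have the same support and the same type in each row, then $p\cup q$ is a condition, and any witness for $p$ is one for $p\cup q$. This gives the chain condition. The rest follows from Lemma \ref{generic}, by density and the standard properties of generic conditions.
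\end{proof}

In particular $I$ is unbounded in $\omega_1$, and every element of $H_\theta$ belongs to a model in some $G(\xi)$.

\section{Kurepa tree}

For $\alpha<\kappa$ and $\xi<\omega_1$ let
\[
f_\alpha(\xi)=\begin{cases}\otp(M\cap\alpha)&\text{if }\alpha\in M\in G(\xi),\\ 0&\text{if no model in $G(\xi)$ contains $\alpha$.}\end{cases}
\]
By \eqref{agree} the choice of $M$ does not matter. Let $T$ be the tree with levels $T_\delta=\{f_\alpha\rest\delta:\alpha<\kappa\}$ for $\delta<\omega_1$, ordered by inclusion. The tree of \cite{KT} is the part of $T$ given by $\alpha<\omega_2^V$, so under CH the two trees are the same.

\begin{theorem}\label{kurepa}
In $V[\cg]$ the levels of $T$ are countable and the functions $f_\alpha$, $\alpha<\kappa$, are distinct. If $\theta>\cont$, and in particular if CH holds in $V$, then $T$ is a Kurepa tree.
\end{theorem}

\begin{proof}
Let $\varepsilon(\alpha)$ be the least $\xi$ such that a model in $G(\xi)$ contains $\alpha$, and put
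\[
h_\alpha(\xi)=\otp\big(e_\alpha^{-1}[R_\xi]\big).
\]
By \eqref{trace} and (M3), $f_\alpha$ is zero below $\varepsilon(\alpha)$ and equals $h_\alpha$ from $\varepsilon(\alpha)$ on. Moreover,
\begin{equation}\label{same}
\text{if }M,M'\in G(\eta)\text{ and }\varphi_{MM'}(\alpha)=\beta,\text{ then }h_\alpha\rest\eta=h_\beta\rest\eta,
\end{equation}
because $\varphi_{MM'}$ sends $e_\alpha$ to $e_\beta$ and fixes the countable ordinals of $M$ and each $R_\xi$ with $\xi<\eta$. So for $\eta\in I$, a nonzero $f_\alpha\rest\eta$ is determined by the pair $(\varepsilon(\alpha),f_\alpha(\eta))$, which lies in the countable set $\eta\times g(\eta)$. As $I$ is unbounded, all levels are countable.

Any $\alpha<\beta<\kappa$ lie in a common model in some $G(\xi)$, and then $f_\alpha(\xi)<f_\beta(\xi)$. Finally, if $\theta>\cont$, then $\omega_1$ and $\kappa=\cont^+$ are preserved by Corollary \ref{basic}.
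\end{proof}

\begin{corollary}\label{noclub}
If $X\subseteq T$ is an antichain, then $L(X)$ contains no club.
\end{corollary}

\begin{proof}
Given a club $C$, take a suitable $N^*$ with $N\in G(\nu)$ and $X,C\in N^*[\cg]$. Then $\nu\in C$. By \eqref{same}, each $t\in T_\nu$ has the form $b\rest\nu$, where $b$ is either zero or is obtained from some $h_\beta$, $\beta\in N$, by making it zero below some $\varepsilon<\nu$. Thus $b\in N^*[\cg]$. If $t\in X$, then by elementarity $b\rest\gamma\in X$ for some $\gamma<\nu$, which is impossible. So $\nu\notin L(X)$.
\end{proof}

\section{A stationary antichain}

In this section we refute \cite[Theorem 6.3]{KT}. We adapt a folklore observation: if clubs are cut off at their first limit points, the resulting sets form an antichain under end-extension, and their suprema meet every club. Under GCH the branches of $T$ carry enough information to imitate this.

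\begin{theorem}\label{counter}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$ in $V$. Suppose that either $\theta\ge\omega_3$, or $\theta=\omega_2$ and $<_\theta$ has order type $\omega_2$. Then both $\cp$ and $\cp_c$ force that $T$ is not almost Souslin.
\end{theorem}

\begin{proof}
In $V$ there is an enumeration $\langle B_\alpha:0<\alpha<\omega_2\rangle$ of all subsets of $H_{\omega_1}$ that is definable without parameters in $(H_\theta,\in,<_\theta)$. Take the $<_\theta$-least enumeration in the first case and the $<_\theta$-increasing one in the second. Consequently $\varphi_{MM'}(B_\alpha)=B_{\varphi_{MM'}(\alpha)}$ whenever $\alpha\in M$.

Work in $V[\cg]$. Let $J$ be the set of $\xi\in I$ such that $M\cap\omega_1=\xi$ for $M\in G(\xi)$. For $0<\alpha<\omega_2$ put
\[
S_\alpha=\{\xi\in J: f_\alpha(\xi)\ne0\text{ and }g(\xi)\in B_\alpha\}.
\]
Here $f_\alpha(\xi)\ne 0$ just says that a model in $G(\xi)$ contains $\alpha$. If $S_\alpha$ is infinite, let $\delta(\alpha)$ be the supremum of its first $\omega$ elements. Define
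\[
X=\{f_\alpha\rest\delta(\alpha):S_\alpha\text{ is infinite}\}.
\]

\begin{claim}
$X$ is an antichain.
\end{claim}

\begin{proof}
Suppose that $f_\alpha\rest\delta(\alpha)\subseteq f_\beta\rest\delta(\beta)$. Given $\xi\in J\cap\delta(\alpha)$, pick $\eta\in S_\alpha$ with $\xi<\eta<\delta(\alpha)$. Since $f_\alpha(\eta)=f_\beta(\eta)\neq0$, there are $M,M'\in G(\eta)$ with $\varphi_{MM'}(\alpha)=\beta$. This isomorphism sends $B_\alpha$ to $B_\beta$, and it fixes $g(\xi)$ by (M2) and (M3). So $g(\xi)\in B_\alpha$ if and only if $g(\xi)\in B_\beta$. Also $f_\alpha(\xi)=f_\beta(\xi)$. Hence $S_\alpha$ and $S_\beta$ agree below $\delta(\alpha)$, and $\delta(\beta)=\delta(\alpha)$.
\end{proof}

\begin{claim}
Every club $C\subseteq\omega_1$ of $V[\cg]$ includes an infinite $S_\alpha$.
\end{claim}

\begin{proof}
Let $\dot C\in H_\lambda^V$ be a name for $C$ that every condition forces to be a club. Call a model \emph{good} if it equals $N^*\cap H_\theta$ for a suitable $N^*\ni\dot C$. In $V$, let $k$ be a function that assigns to each type of a good model one good model of that type. By CH we have $|k|\le\aleph_1$, so $k\in H_\theta$. Fix $\mu$ and $K$ with $k\in K\in G(\mu)$, and choose $\alpha$ with
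\[
B_\alpha=\{\overline N: N\text{ is good and }N\cap\omega_1>\mu\}.
\]
Corollary \ref{basic}, applied to $x=(\dot C,\alpha,\mu,\gamma)$ for each $\gamma<\omega_1$, shows that $S_\alpha$ is unbounded.

Suppose that $\xi\in S_\alpha\setminus C$. Then $N=k(g(\xi))$ is good and $N\cap\omega_1=\xi>\mu$. Take $q\in\cg$ forcing $\xi\notin\dot C$, with $K\in q(\mu)$ and $\xi\in\supp(q)$. We check that $q'=q\cup\{(\xi,N)\}$ is in $\PP$. The model $N$ has the type of row $\xi$. Each nonempty row of $q$ above $\xi$ has a model containing $K$, and hence $k$. That model also contains $g(\xi)$ by (M3), so it contains $N$. Lastly, a witness for $q$ is one for $q'$.

By Lemma \ref{generic}(b), $q'$ is generic for a suitable $N^*\ni\dot C$ with $N^*\cap\omega_1=\xi$. So $q'$ forces $\xi\in\dot C$, although it extends $q$. This is a contradiction.
\end{proof}

If $S_\alpha\subseteq C$ is infinite, then $\delta(\alpha)\in C\cap L(X)$. Thus $L(X)$ is stationary.
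\end{proof}

The theorem applies, for example, in $L$ with the canonical well-ordering and any regular $\theta\ge\omega_2$. One step at which the argument of \cite{KT} is incomplete is the end of the proof of its Lemma 6.1. There the equality $M[\cg]\cap\omega_1=M\cap\omega_1$ is known for \emph{some} model $M$ of a certain row, and is then used for a prescribed model of that row. But $\PP\notin H_\theta$, so elementarity does not ensure that isomorphisms between models preserve statements about forcing with $\PP$.

\section{Almost Souslin tree}

In this section we assume $\theta>\cont$ and work in $V[\cg]$, where $\kappa$ is a regular cardinal above $\omega_1$. For $\alpha,\beta<\kappa$ let $\rho(\alpha,\beta)$ be the least $\xi$ such that some model in $G(\xi)$ contains both $\alpha$ and $\beta$.

\begin{lemma}\label{delta}
Let $S\subseteq\omega_1$ be uncountable, let $a_\delta$, $\delta\in S$, be pairwise disjoint finite subsets of $\kappa$, and let $r\subseteq\kappa$ be finite. Then there are $\gamma<\delta$ in $S$ such that $\rho(\alpha,\tau)\le\rho(\alpha,\beta)$ for all $\alpha\in a_\gamma$, $\beta\in a_\delta$ and $\tau\in r$.
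\end{lemma}

\begin{proof}
Take a suitable $N^*$ with $N\in G(\nu)$ such that $N^*[\cg]$ contains $r$ and the given sequence. Pick $\delta\in S\setminus\nu$ with $a_\delta\cap N=\emptyset$. If $\beta\in a_\delta$ lies in some $M\in G(\nu)$, put $\beta^*=\varphi_{MN}(\beta)$; by \eqref{agree} this does not depend on $M$. By elementarity there are $\mu<\nu$ and $K\in G(\mu)\cap N^*[\cg]$ such that $K$ contains $r$ and all the $\beta^*$. By elementarity again there is $\gamma\in S\cap\nu$ with $a_\gamma\cap K=\emptyset$. Note that $a_\gamma\subseteq N$.

Let $\alpha,\beta,\tau$ be as in the statement and let $\xi=\rho(\alpha,\beta)$. Since $\rho(\alpha,\tau)<\nu$, we may assume that $\xi<\nu$. Then some $M\in G(\nu)$ contains $\alpha$ and $\beta$. As $\alpha\in N$ and $\beta\notin N$, \eqref{agree} gives $\alpha<\beta$ and $\varphi_{MN}(\alpha)=\alpha$. Applying $\varphi_{MN}$ we get $\alpha<\beta^*$ and
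\[
e_{\beta^*}(\alpha)=e_\beta(\alpha)\in R_\xi.
\]
By \eqref{trace}, any model that contains $\beta^*$ and lies in $G(\eta)$ for some $\eta\ge\xi$ therefore contains $\alpha$. Since $\alpha\notin K$, we have $\mu<\xi$. A model of $G(\xi)$ that contains $K$ now contains $\tau$ and $\beta^*$, and hence $\alpha$. So $\rho(\alpha,\tau)\le\xi$.
\end{proof}

\begin{definition}
$\cq$ is the set of matrices $u:s\times a\to\omega$, with a finite set of rows $s\subseteq\omega_1$ and a finite set of columns $a\subseteq\kappa$, such that
\begin{itemize}
\item[$(*)$] if distinct columns $\alpha$ and $\beta$ agree in row $\xi$, then $\xi\le\rho(\alpha,\beta)$ and they agree in all earlier rows.
\end{itemize}
The order is reverse inclusion.
\end{definition}

Any column can be added to a condition, by using new integers. Any row can be added too, by copying the next row above it or, if there is none, by using distinct integers.

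\begin{lemma}\label{amalg}
Let $S\subseteq\omega_1$ be stationary, and let $u_\delta\in\cq$ and $\alpha_\delta<\kappa$ for $\delta\in S$. Then there are $\gamma<\delta$ in $S$ and $w\le u_\gamma,u_\delta$ with $w(\gamma,\alpha_\gamma)=w(\gamma,\alpha_\delta)$.
\end{lemma}

\begin{proof}
We may assume that the domain $s_\delta\times a_\delta$ of $u_\delta$ contains $(\delta,\alpha_\delta)$. Fix $\zeta<\kappa$ above all the $a_\delta$, and put $Z_\delta=\{\alpha<\zeta:\rho(\alpha,\zeta)<\delta\}$ for $\delta<\omega_1$. These sets increase continuously to $\zeta$. They are countable, because by \eqref{agree} and (M3) we have $Z_\delta\subseteq M$ whenever $\zeta\in M\in G(\xi)$ and $\xi\ge\delta$. By pressing down, we may shrink $S$ so that $s=s_\delta\cap\delta$ and $r=a_\delta\cap Z_\delta$ do not depend on $\delta$. Shrinking further, we arrange that $\rho<\min S$ on $r\times r$ and that for all $\gamma<\delta$ in $S$:
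\begin{enumerate}
\item[(i)] $s_\gamma\subseteq\delta$ and $a_\gamma\subseteq Z_\delta$;
\item[(ii)] some bijection $\sigma:a_\delta\to a_\gamma$ fixes $r$ pointwise, sends $\alpha_\delta$ to $\alpha_\gamma$, and satisfies $u_\gamma(\gamma,\sigma\beta)=u_\delta(\delta,\beta)$ and $u_\gamma(\xi,\sigma\beta)=u_\delta(\xi,\beta)$ for all $\beta\in a_\delta$ and $\xi\in s$.
\end{enumerate}
For (i) intersect $S$ with a club, and for (ii) note that there are only countably many patterns. The sets $a_\delta\setminus r$ are now pairwise disjoint. Lemma \ref{delta}, applied to them and to $r\cup\{\zeta\}$, gives $\gamma<\delta$ in $S$ such that
\begin{equation}\label{room}
\gamma\le\rho(\alpha,\zeta)\le\rho(\alpha,\beta)\quad\text{and}\quad\rho(\alpha,\tau)\le\rho(\alpha,\beta)
\end{equation}
for all $\alpha\in a_\gamma\setminus r$, $\beta\in a_\delta\setminus r$ and $\tau\in r$.

The matrices $u_\gamma$ and $u_\delta$ agree on their common domain $s\times r$, and in both of them the columns in $r$ have distinct entries in every row from $\gamma$ on. Say that $\beta\in a_\delta$ is \emph{tied} to $\tau\in r$ if $u_\delta(\delta,\beta)=u_\delta(\delta,\tau)$. There is at most one such $\tau$. We extend $u_\gamma\cup u_\delta$ to a matrix $w$ on $(s_\gamma\cup s_\delta)\times(a_\gamma\cup a_\delta)$. Fill the block $(s_\delta\setminus s)\times(a_\gamma\setminus r)$ with distinct new integers. Let $n$ exceed all entries of $u_\gamma$, and for $\xi\in s_\gamma\setminus s$ and $\beta\in a_\delta$ put
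\[
w(\xi,\beta)=\begin{cases}
u_\delta(\delta,\beta)&\text{if }\xi=\gamma,\\
u_\gamma(\xi,\tau)&\text{if $\xi>\gamma$ and $\beta$ is tied to $\tau$},\\
n+u_\delta(\delta,\beta)&\text{otherwise.}
\end{cases}
\]
For $\beta\in r$ this agrees with $u_\gamma$. By (ii), columns $\beta$ and $\sigma\beta$ of $w$ coincide in all rows up to and including $\gamma$. In particular $w(\gamma,\alpha_\delta)=w(\gamma,\alpha_\gamma)$. It remains to check $(*)$.

Two distinct columns in $a_\gamma$ agree in no row outside $s_\gamma$, so they inherit $(*)$ from $u_\gamma$. Two columns in $a_\delta$ agree in a row of $s_\gamma\setminus s$ exactly when they agree in row $\delta$, so they inherit $(*)$ from $u_\delta$.

Finally, let $\alpha\in a_\gamma\setminus r$ and $\beta\in a_\delta\setminus r$ agree in row $\xi$. Then $\xi\in s_\gamma$. If $\xi\le\gamma$, then $\xi\le\rho(\alpha,\beta)$ by \eqref{room}, and agreement in earlier rows follows by replacing $\beta$ with $\sigma\beta$. If $\xi>\gamma$, then by the choice of $n$ the column $\beta$ is tied to some $\tau$, and so coincides with column $\tau$ on $s_\gamma$. Now $(*)$ for $\alpha$ and $\tau$ gives agreement in earlier rows and $\xi\le\rho(\alpha,\tau)\le\rho(\alpha,\beta)$.
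\end{proof}

\begin{theorem}\label{repair}
If $\theta>\cont$, then in $V[\cg]$ the poset $\cq$ is ccc and adds an almost Souslin Kurepa tree. In particular, if CH holds in $V$, then both $\cp*\dot\cq$ and $\cp_c*\dot\cq$ add such a tree and preserve all cardinals.
\end{theorem}

\begin{proof}
Lemma \ref{amalg} with $S=\omega_1$ shows that $\cq$ is ccc. Let $b_\alpha:\omega_1\to\omega$, $\alpha<\kappa$, be the columns of the generic matrix, and let $U$ be the tree of their proper initial segments. By $(*)$ the $b_\alpha$ are distinct, and $b_\alpha\rest\delta$ is determined by the integer $b_\alpha(\delta)$. So $U$ is a Kurepa tree.

Suppose that $u$ forces $\dot X$ to be an antichain of $U$ with stationary level set. Let $S$ be the set of $\delta$ for which there are $u_\delta\le u$ and $\alpha_\delta$ with $u_\delta\Vdash\dot b_{\alpha_\delta}\rest\delta\in\dot X$. Since $u$ forces $L(\dot X)\subseteq S$, the set $S$ is stationary. Take $\gamma<\delta$ and $w$ from Lemma \ref{amalg}. Then $w$ forces that $\dot b_{\alpha_\gamma}\rest\gamma$ is a proper initial segment of $\dot b_{\alpha_\delta}\rest\delta$ and that both are in $\dot X$, a contradiction.
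\end{proof}

\section{Concluding remarks}

Every real of $V$ lies in one of the countable sets $R_\xi$, so both matrix posets force $|\cont|=\aleph_1$. This is why $\omega_2^V$ branches do not suffice when CH fails. For $\theta\le\cont$, Theorem \ref{kurepa} still gives countable levels and at least $\omega_2^V$ branches, which is what the argument of \cite{KT} gives, but we do not claim a Kurepa tree in that case.

Theorem \ref{counter} concerns the particular tree $T$. We have not settled whether, under CH, the poset $\cp_c$ alone always adds some other almost Souslin Kurepa tree.

\end{document}
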